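\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title[]{Compact sets of fixed dimension that have many convexity numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, consistently, the compact subsets of $\R^3$ have at least four different uncountable convexity numbers and those of $\R^4$ have infinitely many. This refutes a conjecture of Geschke and Kojman in every dimension $n\geq 3$.
\end{abstract}

\maketitle

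\section{Introduction}

The convexity number $\gamma(S)$ of a set $S\subset\R^n$ is the least cardinality of a family of convex sets whose union is $S$. Closed sets for which this number is uncountable were investigated by Kojman, Perles and Shelah \cite{KPS}, and the values that it can take turned out to depend on the dimension. On the line, the only uncountable value is the continuum $\mathfrak{c}$. In the plane, Geschke, Kojman, Kubi\'s and Schipperus \cite{GKKS} showed that a second value is consistent, but that it must be the immediate predecessor of $\mathfrak{c}$. In higher dimensions the following is known \cite{GK}.

\begin{thm}[Geschke, Kojman]\label{known}
For every $n\geq 3$, it is consistent that $n-1$ different uncountable cardinals are convexity numbers of closed subsets of $\R^n$.
\end{thm}

Geschke and Kojman conjectured in the same paper that the closed subsets of $\R^n$ can have $n$ different uncountable convexity numbers simultaneously, but never more than $n$. By the above, this holds for $n=1,2$. Geschke \cite{Geschke} later proved that each new dimension does bring a new value: consistently, some closed subset of $\R^{n+1}$ has an uncountable convexity number smaller than all those of closed subsets of $\R^n$. As far as we know, the conjecture has remained open for every $n\geq 3$. Our main result shows that, in each of these dimensions, its first half is true and its second half is false.

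\begin{thm}\label{main}
Assume GCH. There is a cardinal preserving forcing extension in which $\mathfrak{c}=\aleph_{\omega+2}$ and
\begin{enumerate}
\item each of $\aleph_1$, $\aleph_2$, $\aleph_{\omega+1}$, $\aleph_{\omega+2}$ is the convexity number of a compact subset of $\R^3$,
\item every uncountable cardinal $\kappa\leq\mathfrak{c}$ is the convexity number of a compact subset of $\R^4$.
\end{enumerate}
\end{thm}

With two more dimensions, uncountably many values can be prescribed.

\begin{thm}\label{six}
Assume GCH, and let $\kappa_\xi$, for $\xi<\omega_1$, be cardinals of uncountable cofinality. There is a cardinal preserving forcing extension in which every $\kappa_\xi$ is the convexity number of a compact subset of $\R^6$.
\end{thm}

The cardinals behind Theorem~\ref{known} are, for $2\leq m\leq n$, the least number of sets without $m$ equidistant points that cover $m^\omega$. There, a new cardinal is obtained by forbidding a larger configuration, and this costs a dimension. We shall only forbid triples. Our alphabets will grow with the level of the tree and carry a graph, which tells what triples are forbidden.

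Our comparison of the resulting objects resembles an argument of Avil\'es and Todorcevic \cite{AT,ATgaps}. In their classification of Rosenthal compacta of finite open degree, a partition theorem brings any family indexed by the $m$-adic tree to one of finitely many canonical forms, in which only the place where two nodes split and the moves made at that place matter. Whether one space embeds into another is then decided by a finite reduction map, that replaces letters by words. Our scheme is similar, with the Ne\v{s}et\v{r}il--R\"odl theorem in the role of their Milliken-type theorem. A reduction map will show that a forcing increases a given convexity number, and the list of canonical forms will show that other forcings do not.

The forcing itself is of a familiar kind. Products of tree forcings, and fusion arguments that enclose a new real in a thin tree, were used by Newelski and Ros{\l}anowski \cite{NeRo} and in \cite{GK}. Trees with norms were used by Goldstern and Shelah \cite{GS} to separate uncountably many covering numbers by slaloms. Ongay-Valverde \cite{Ongay} used trees of growing width to distinguish covering $\omega^\omega$ from covering $(k+1)^\omega$ by $k$-branching trees, which is close to the separation of our first and third values in $\R^3$.

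We proceed in the following order. Section~\ref{secramsey} recalls the partition theorem that we need, and Section~\ref{sectree} defines the covering numbers $\cov(\G)$ and finds the canonical forms. In Section~\ref{secsets} these covering numbers are shown to be convexity numbers. Section~\ref{sectemplates} contains the finite combinatorics that distinguishes them, and Section~\ref{secforcing} turns it into a preservation theorem. Theorems~\ref{main} and~\ref{six} are proven in Sections~\ref{secmain} and~\ref{secsix}, and Section~\ref{secprob} lists what we could not decide.

\section{Ramsey classes of hypergraphs}\label{secramsey}

Let $k\in\{2,3\}$. A $k$-graph is a finite set of vertices together with a family of $k$-element subsets, called edges. We use the same letter for a $k$-graph and for its set of vertices, and subsets carry the induced structure. A $k$-graph $G$ \emph{contains} a $k$-graph $D$ if some injection $D\To G$ sends edges to edges. A $k$-graph is \emph{irreducible} if every two vertices lie in a common edge. An ordered $k$-graph has in addition a linear order on its vertices. A \emph{copy} of an ordered $k$-graph $A$ in $B$ is a subset of $B$ isomorphic to $A$, so that order, edges and non-edges are all respected.

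\begin{defn}
A class $\C$ is \emph{admissible} if it consists of all ordered $k$-graphs that contain no member of a given family, possibly empty or infinite, of irreducible $k$-graphs with more than $k$ vertices each.
\end{defn}

An admissible class is closed under subsets, changes of the order, disjoint unions and addition of isolated vertices. A single edge belongs to it and, when $k=2$, so does the path with two edges. The main examples are the class $\C_r$ of ordered graphs that do not contain the complete graph $K_r$, for $3\leq r<\omega$, and the class $\C_\omega$ of all ordered graphs. The following theorem is from \cite{NR1,NR2}.

\begin{thm}[Ne\v{s}et\v{r}il, R\"odl]\label{NR}
Let $\C$ be admissible, $A,C\in\C$ and $c<\omega$. There exists $B\in\C$ such that, for every coloring of the copies of $A$ in $B$ with $c$ colors, there is a copy of $C$ in $B$ inside which all copies of $A$ have the same color.
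\end{thm}

For $B\in\C$, let $\|B\|$ be the largest $m$ such that every member of $\C$ with at most $m$ vertices has a copy in $B$. Taking disjoint unions, we see that there are members of $\C$ of arbitrarily large norm.

\begin{lem}\label{homogeneous}
Let $\C$ be admissible and $m,c<\omega$. There exists $M$ with the following property. If $B\in \C$, $\|B\|\geq M$, and the pairs and triples of $B$ are colored with $c$ colors, then there is $B'\subset B$ with $\|B'\|\geq m$ on which the color of a pair or a triple depends only on its isomorphism type.
\end{lem}

\begin{proof}
Start with a member of $\C$ of norm at least $m$, and apply Theorem~\ref{NR} once for each type of pair or triple. Let $M$ be the number of vertices of the last $k$-graph obtained.
\end{proof}

\section{The tree of a system}\label{sectree}

A \emph{system} is a sequence $\G=(G_n)_{n<\omega}$ of nonempty $k$-graphs, for a fixed $k\in\{2,3\}$. We associate to it the sets of words $X_l=\prod_{n<l}G_n$ and the compact space $X=\prod_{n<\omega}G_n$. We write $s\leq t$ if $s$ is an initial segment of $t$, we write $t|_n$ for the initial segment of length $n$, and $s^\frown t$ for concatenation. For two words $x,y$ with the same domain, $\Delta(x,y)$ is the first level at which they differ, and $\Delta(x,x)=\infty$. Among the numbers $\Delta(x,y)$, $\Delta(y,z)$, $\Delta(x,z)$, the two smallest are always equal.

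Three words with the same domain \emph{split at level $n$} if they agree below $n$ and have three different letters at $n$. A set of words is \emph{binary} if no three of its elements split at any level.

\begin{defn}
A \emph{defect} is a triple of words that splits at some level $n$, and whose three letters at that level include an edge of $G_n$. A set of words is \emph{free} if it contains no defect. We denote by $\cov(\G)$ the least number of free sets that cover $X$.
\end{defn}

Binary sets are free, and so are subsets of free sets. A set $A\subset X$ is free if and only if $\{x|_l : x\in A\}$ is free for every $l$.

A map $e:B\To X_l$ is a \emph{fan at level $j<l$} if $\Delta(e(u),e(v))=j$ for all $u\neq v$. The next lemma gives the canonical forms of a map into a tree. It is essential that $M$ does not depend on the length of the words or on the size of the alphabets.

\begin{lem}\label{forms}
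Let $\C$ be admissible and $m<\omega$. There exists $M$ such that for every system, every $B\in\C$ with $\|B\|\geq M$ and every map $e:B\To X_l$, there is $B'\subset B$ with $\|B'\|\geq m$ such that
\begin{enumerate}
\item either $e(B')$ is binary,
\item or the restriction of $e$ to $B'$ is a fan.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $m\geq 5$. Write $\Delta(u,v)$ for $\Delta(e(u),e(v))$, and color each triple $u<v<w$ by the equalities and inequalities that hold among $\Delta(u,v)$, $\Delta(v,w)$ and $\Delta(u,w)$. Let $B'$ be given by Lemma~\ref{homogeneous}. To find the color of a triple of $B'$ we can look at any copy of it in $B'$, and every member of $\C$ with at most five vertices has a copy there. Below, a vertex is called isolated if it is so inside the configuration being considered. There are three cases, according to the color of the edgeless triples $u<v<w$.

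\textbf{Case 1.} Edgeless triples satisfy $\Delta(u,v)>\Delta(v,w)$, and hence $\Delta(u,v)>\Delta(u,w)$. Given any type of triple, take a copy $u<v<w$ of it together with isolated vertices $p,q$ such that $p<u<v<q<w$. The triples $\{p,u,q\}$, $\{p,v,q\}$ and $\{p,q,w\}$ are edgeless, so
$$\min\{\Delta(p,u),\Delta(p,v)\}>\Delta(p,q)>\Delta(p,w).$$
It follows that $\Delta(u,v)>\Delta(p,w)=\Delta(u,w)$. Thus $e(B')$ is binary.

\textbf{Case 2.} Edgeless triples satisfy $\Delta(u,v)<\Delta(v,w)$. This is Case 1 with the order reversed.

\textbf{Case 3.} Edgeless triples satisfy $\Delta(u,v)=\Delta(v,w)$. Call a triple equilateral if its three values of $\Delta$ coincide. In an edgeless set $u<v<w<z$ we have $\Delta(u,w)=\Delta(w,z)=\Delta(v,w)$, so edgeless triples are equilateral.

We claim that every triple $x<y<p$ in which $p$ is isolated is equilateral. The only type left occurs when $k=2$ and $\{x,y\}$ is an edge. Take $x<y<z<p<q$ whose only edges are $\{x,y\}$ and $\{y,z\}$. Looking at the edgeless triples, we get
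$$\Delta(x,z)=\Delta(x,p)=\Delta(y,p)=\Delta(z,p)=\Delta(p,q).$$
Both $\Delta(x,y)$ and $\Delta(y,z)$ are at least this common value, and they cannot both exceed $\Delta(x,z)$. So one of $\{x,y,p\}$, $\{y,z,p\}$ is equilateral, and both have the type in question. This proves the claim.

Now take a copy $u<v<w$ of any type of triple, followed by an isolated vertex $p$. By the claim, $\Delta(u,v)=\Delta(u,p)=\Delta(u,w)$ and $\Delta(u,v)=\Delta(v,p)=\Delta(v,w)$. So all triples of $B'$ are equilateral, and $\Delta$ is constant on the pairs of $B'$. If the constant is $\infty$, then $e(B')$ is a singleton. Otherwise we have a fan.
\end{proof}

\section{The sets $S(\varphi)$}\label{secsets}

Fix a system $\G$. If $\varphi$ is a map into $\R^d$ whose domain $Y$ is either $X$ or some $X_l$, we define
$$S(\varphi)=\bigcup\{\conv\varphi(A) : A\subset Y\text{ is free}\}.$$
We say that $\varphi$ \emph{detects} a defect $D\subset Y$ if $\conv\varphi(D)\not\subset S(\varphi)$.

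\begin{prop}\label{gammacov}
Suppose that $\varphi:X\To\R^d$ is continuous and detects all defects. Then $S(\varphi)$ is compact and, if $\cov(\G)$ is infinite, $\gamma(S(\varphi))=\cov(\G)$.
\end{prop}

\begin{proof}
By Carath\'eodory's theorem, it is enough to use free sets with at most $d+1$ elements in the definition of $S(\varphi)$. The tuples in $X^{d+1}$ that enumerate a free set form a closed set, so $S(\varphi)$ is compact.

We have $\varphi(X)\subset S(\varphi)$, and $\varphi^{-1}(C)$ is free for every convex $C\subset S(\varphi)$. Therefore $\cov(\G)\leq\gamma(S(\varphi))$.

For the other inequality, let $\mathcal{A}$ be a cover of $X$ by $\cov(\G)$ free sets. Given $l<\omega$, a free set $W\subset X_l$, and sets $A_w\in\mathcal{A}$ for $w\in W$, consider
$$\bigcup_{w\in W}\{x\in A_w : x|_l=w\}.$$
This set is free: a defect that splits below $l$ would give a defect in $W$, and any other defect would lie in a single $A_w$. There are at most $\cov(\G)$ sets of this form. Each finite free set is contained in one of them, as we see by taking $l$ so large that its elements have different restrictions to $l$. So the convex hulls of their images have union $S(\varphi)$.
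\end{proof}

The map $\varphi$ will be built one level at a time. Let us call a nonempty set $Z\subset\R^d$ \emph{suitable} for $\G$ if for every $n$, every injective $\psi:X_n\To Z$ and every $\varepsilon>0$, there is an injective $\varphi:X_{n+1}\To Z$ that detects all defects that split at level $n$, and satisfies $|\varphi(t^\frown a)-\psi(t)|<\varepsilon$ for all $t\in X_n$ and $a\in G_n$.

\begin{lem}\label{limit}
If some $Z\subset\R^d$ is suitable for $\G$, then there is a continuous map $\varphi:X\To\R^d$ that detects all defects.
\end{lem}

\begin{proof}
We define injective maps $\varphi_n:X_n\To Z$ and numbers $\delta_n>0$, starting with any $\varphi_0$ and $\delta_0=1$. Obtain $\varphi_{n+1}$ from $\varphi_n$ by suitability, with $\varepsilon=2^{-n-1}\min\{\delta_0,\ldots,\delta_n\}$. Since $S(\varphi_{n+1})$ is compact, we can choose $\delta_{n+1}$ so that, for each defect $D\subset X_{n+1}$ that splits at level $n$, some point of $\conv\varphi_{n+1}(D)$ is at distance greater than $2\delta_{n+1}$ from $S(\varphi_{n+1})$.

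The uniform limit $\varphi(x)=\lim_n\varphi_n(x|_n)$ is continuous, and $|\varphi(x)-\varphi_n(x|_n)|\leq\delta_n$ for all $n$. Let $D\subset X$ be a defect that splits at level $n$. Then some point of $\conv\varphi(D)$ is at distance greater than $\delta_{n+1}$ from $S(\varphi_{n+1})$. On the other hand, restrictions of free sets are free, so all points of $S(\varphi)$ are within $\delta_{n+1}$ of $S(\varphi_{n+1})$.
\end{proof}

In the first part of the next proof the defects are placed on faces of a convex body, in the spirit of the examples of \cite{KPS,GK}. The other two parts rest on the classical fact that cyclic polytopes are neighborly.

\begin{thm}\label{realization}
Let $\G$ be a system with $\cov(\G)$ infinite. There is a compact set $S\subset\R^d$ with $\gamma(S)=\cov(\G)$ in each of the following cases:
\begin{enumerate}
\item $d=3$, and each $G_n$ is a complete graph or a star;
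\item $d=4$, and $\G$ is any system of graphs;
\item $d=6$, and $\G$ is any system.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{gammacov} and Lemma~\ref{limit}, we only have to find a suitable set $Z$. Let $\psi:X_n\To Z$ be injective and $\varepsilon>0$. In each case we define $\varphi$ and check that it detects a given defect $D=\{t^\frown a,t^\frown b,t^\frown c\}$, where $t\in X_n$. Put $N_t=\{t^\frown u : u\in G_n\}$.

(1) Let $Z$ be the unit sphere. Take pairwise disjoint closed caps of diameter less than $\varepsilon$ centered at the points $\psi(t)$, and let $\varphi$ map each $N_t$ injectively into the boundary circle of the corresponding cap. All points of $\varphi(X_{n+1}\setminus N_t)$ lie strictly on one side of the plane of that circle. Hence a point of this plane belongs to $\conv\varphi(A)$ only if it belongs to $\conv\varphi(A\cap N_t)$. If $A$ is free, then either $A\cap N_t$ has at most two elements, or $G_n$ is a star and $A\cap N_t$ consists of leaves.

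Choose a point $z$ in the triangle $\conv\varphi(D)$ that lies on none of the finitely many segments joining two points of $\varphi(N_t)$. If $G_n$ is a star, then one vertex of the triangle corresponds to its center. This vertex is outside the convex hull of the points that correspond to the leaves, and we take $z$ close enough to it to be outside as well. Then $z\notin S(\varphi)$.

(2) Let $Z=\{(\tau,\tau^2,\tau^3,\tau^4):\tau\in\R\}$. Each polynomial in $\tau$ of degree at most $4$ is the restriction to $Z$ of an affine function on $\R^4$, and we identify the two. Take short pairwise disjoint open intervals $I_t$ around the parameters of the points $\psi(t)$, and let $\varphi$ send the elements of $N_t$ to different points with parameters in $I_t$. We may suppose that $\{a,b\}$ is an edge of $G_n$, and that the parameters $\alpha,\beta,\zeta$ that correspond to $a,b,c$ satisfy $\alpha<\beta$.

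Let $z_0$ be the midpoint of $\varphi(t^\frown a)$ and $\varphi(t^\frown b)$. The polynomial $(\tau-\alpha)^2(\tau-\beta)^2$ shows that $z_0\in\conv\varphi(A)$ only if $A$ contains both $t^\frown a$ and $t^\frown b$. As there are finitely many sets $A\subset X_{n+1}$, the same is true of
$$z=(1-\lambda)z_0+\lambda\varphi(t^\frown c)$$
when $\lambda>0$ is small. So let $A$ be a free set that contains $t^\frown a$ and $t^\frown b$. It contains no other element of $N_t$. Writing $I_t=(\eta,\eta')$, let
$$h(\tau)=\begin{cases}
(\tau-\eta)(\tau-\alpha)(\tau-\beta)^2 & \text{ if }\zeta<\alpha,\\
(\tau-\alpha)(\tau-\beta) & \text{ if }\alpha<\zeta<\beta,\\
(\tau-\alpha)^2(\tau-\beta)(\tau-\eta') & \text{ if }\beta<\zeta.
\end{cases}$$
This polynomial vanishes at $\alpha$ and $\beta$, is nonnegative outside $I_t$, and is negative at $\zeta$. As an affine function, it is nonnegative on $\varphi(A)$ and negative at $z$. Thus $z\notin S(\varphi)$.

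(3) Let $Z=\{(\tau,\ldots,\tau^6):\tau\in\R\}$ and define $\varphi$ as in (2). The polynomial $(\tau-\alpha)^2(\tau-\beta)^2(\tau-\zeta)^2$ shows that the barycenter of the triangle $\conv\varphi(D)$ belongs to $\conv\varphi(A)$ only if $D\subset A$.
\end{proof}

\section{Templates and reductions}\label{sectemplates}

A \emph{template} $\A$ is a sequence of nonempty finite sets $A_n$, together with a function $\|\cdot\|$ from the subsets of each $A_n$ to $\omega$, called the norm. We require that the norm is monotone, that $\|\emptyset\|=0$, and that $\lim_n\|A_n\|=\infty$.

\begin{defn}
Let $\A$ be a template and $\G$ a system.
\begin{enumerate}
\item $\A$ \emph{reduces} to $\G$ if there are numbers $m$ and $0=l_0<l_1<\cdots$, and maps $e_n:A_n\To\prod_{l_n\leq j<l_{n+1}}G_j$, such that $e_n(B)$ contains a defect whenever $B\subset A_n$ and $\|B\|\geq m$.
\item $\A$ is \emph{harmless} for $\G$ if for every $m$ there is $M$ such that, for all $n,l$, all $B\subset A_n$ with $\|B\|\geq M$ and all $e:B\To X_l$, there is $B'\subset B$ such that $\|B'\|\geq m$ and $e(B')$ is free.
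\end{enumerate}
\end{defn}

By iterating (2), we can deal with $N$ maps at the same time, with a bound $M$ that depends only on $m$ and $N$.

We shall use three kinds of templates. The \emph{Sacks template} has $A_n=\{0,1\}$, with $\|A_n\|=n$ and norm $0$ for proper subsets. It is harmless for every system, because a defect has three elements.

For an admissible class $\C$, fix $A_n\in\C$ with $\|A_n\|\geq n+3$. With the norm of Section~\ref{secramsey}, this sequence is a template $\A(\C)$. Forgetting the orders, it is also a system $\G(\C)$. A set of norm at least $3$ has three vertices that include an edge, so the identity maps show that $\A(\C)$ reduces to $\G(\C)$.

\begin{prop}\label{omitting}
Let $\C$ be an admissible class of $k$-graphs and $\G$ a system of $k$-graphs. If some $D\in\C$ is contained in no $G_j$, then $\A(\C)$ is harmless for $\G$.
\end{prop}

\begin{proof}
Fix $m\geq|D|$, and let $e:B\To X_l$ with $\|B\|$ large. By Lemma~\ref{forms}, and since binary sets are free, we may suppose that $e$ is a fan at some level $j$. Then $f(u)=e(u)(j)$ defines an injection $f:B\To G_j$. Color the $k$-element subsets of $B$ according to whether $f$ sends them to edges, and let $B'$ of norm at least $m$ be given by Lemma~\ref{homogeneous}. The norm required of $B$ for these two steps depends only on $m$ and $\C$.

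There are two types of $k$-element sets, edges and non-edges. If $f$ sent the edges of $B'$ to edges, a copy of $D$ in $B'$ would show that $G_j$ contains $D$. If it sent the non-edges to edges, an edgeless subset of $B'$ with $|D|$ vertices would show the same. So $f(B')$ includes no edge, and $e(B')$ is free.
\end{proof}

Finally, the \emph{grid template} has $A_n=\{0,\ldots,n+1\}^2$. The norm of $B\subset A_n$ is the largest $m$ such that at least $m$ of the rows $\{a\}\times\{0,\ldots,n+1\}$ meet $B$ in at least $m$ points each.

\begin{prop}\label{grid}
The grid template reduces to the system in which $G_j$ is the star with center $\ast$ and leaves $0,\ldots,j+1$. It is harmless for every system in which all $G_j$ have at most three vertices.
\end{prop}

\begin{proof}
Put $l_{n+1}=l_n+n+2$, and let $e_n(a,b)$ be the word that has $b$ at level $l_n+a$ and $\ast$ at the other levels. This makes sense because $l_n\geq n$. A set of norm at least $2$ contains points $(a,b)$, $(a,b')$, $(a',b'')$ with $a<a'$ and $b\neq b'$. Their images split at level $l_n+a$ with letters $b,b',\ast$, so they form a defect.

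For the second statement, fix $m\geq 1$ and put $L=m^2+m$ and $M=L3^L$. Observe that for every map $f$ from a set of size at least $M$ into $X_l$ there are a word $x\in X_l$ and $L$ points $u$ of the domain such that
$$(\star)\ \ \text{either all }f(u)\text{ equal }x,\text{ or the numbers }\Delta(f(u),x)\text{ are finite and different.}$$
Indeed, if no value is taken $L$ times, the range has more than $3^L$ elements. Each node of the tree of their initial segments has at most three immediate successors, so some $x$ in the range passes through at least $L$ branching nodes of this tree. In both alternatives of $(\star)$, the words $f(u)$ form a binary set.

Now let $\|B\|\geq M$ and $e:B\To X_l$. In each of $M$ rows $a$, find a word $x_a$ and $L$ points of $B$ satisfying $(\star)$ for $e$. Applying the observation once more, to the map $a\mapsto x_a$, select $m$ rows for which the set $Y$ of the corresponding words $x_a$ is binary. Let $T$ be the tree of initial segments of $Y$. It branches at fewer than $m$ levels.

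We keep $m$ of the $L$ points in each selected row. Where the first alternative of $(\star)$ holds, any $m$ points will do. In the other rows we choose points $u$ one by one, so that each level $\Delta(e(u),x_a)$ is different from the branching levels of $T$ and from all levels used before, in any row. The value of $L$ allows this. We obtain a set $B'$ of norm $m$. Each word of $e(B')\setminus Y$ leaves $T$ at a node with a single immediate successor in $T$, and different words leave at different nodes. So $Y\cup e(B')$ is binary.
\end{proof}

\section{Products of tree forcings}\label{secforcing}

We refer to \cite{Kunen} for the basic theory of forcing. In this section the ground model $V$ satisfies CH, and all templates and systems belong to $V$.

For a template $\A$, let $\mathbb{Q}(\A)$ be the set of nonempty subtrees $T$ of $\bigcup_n\prod_{j<n}A_j$ such that, for every $t\in T$ and every $m$, there is $s\geq t$ in $T$ with $\|\suc_T(s)\|\geq m$. Here $\suc_T(s)=\{a: s^\frown a\in T\}$. The order is inclusion. For a nonempty $F\subset T$, the set $T[F]$ of nodes of $T$ comparable with some element of $F$ is again in $\mathbb{Q}(\A)$.

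Fix templates $\A_i$, for $i\in I$, and let $\PP$ be the countable support product of the $\mathbb{Q}(\A_i)$. Thus a condition $p$ assigns a tree $p(i)$ to each $i\in I$, which is the full tree outside a countable set, the support of $p$. For $J\subset I$, let $\PP_J$ be the subproduct over $J$. A generic filter $H$ induces a generic filter $H_J$ on $\PP_J$ and, for each $i$, a generic branch $g_i$ through all the trees $p(i)$ with $p\in H$.

A \emph{frame} of $p$ is a function $F$ that assigns to each $i\in I$ a finite set $F(i)\subset p(i)$ of pairwise incomparable nodes with $p(i)[F(i)]=p(i)$, and such that $F(i)=\{\emptyset\}$ for all but finitely many $i$. We write $q\leq_F p$ if $q\leq p$ and $F(i)\subset q(i)$ for all $i$. In that case $F$ is also a frame of $q$. The elements $\sigma$ of the finite set $\prod_i F(i)$ are the \emph{cells} of $F$. We use the bracket notation coordinatewise, so that $p[\sigma](i)=p(i)[\{\sigma(i)\}]$. The conditions $p[\sigma]$ form a maximal antichain below $p$.

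If $r\leq p[\sigma]$, then replacing each $p[\sigma](i)$ by $r(i)$ inside $p(i)$ gives $q\leq_F p$ with $q[\sigma]=r$. By treating the cells in turn, we get:
$$(\star\star)\ \ \text{if }E\subset\PP\text{ is open and dense, there is }q\leq_F p\text{ with }q[\sigma]\in E\text{ for all cells }\sigma.$$

For $m\geq 1$, an \emph{$(i,m)$-splitting} of $F$ is a function $F'$ that agrees with $F$ outside $i$, and such that
$$F'(i)=\{s_t{}^\frown a : t\in F(i),\ a\in B_t\},\quad\text{where } s_t\geq t\text{ and }\|B_t\|\geq m.$$
For all $i$ and $m$ there is such a splitting with $F'(i)\subset p(i)$, and then $F'$ is a frame of $p[F']\leq_F p$.

A \emph{fusion sequence} consists of conditions $p_0\geq p_1\geq\cdots$ with frames $F_0,F_1,\ldots$ such that $F_0(i)=\{\emptyset\}$ for all $i$, each $F_{k+1}$ is an $(i_k,k+1)$-splitting of $F_k$, and every index in the support of some $p_k$ occurs infinitely often in $i_0,i_1,\ldots$. Since supports are countable, the last requirement can be met by the usual bookkeeping, which we shall not mention again.

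The \emph{limit} of the sequence is given by $q(i)=\bigcap_k p_k(i)$. It is a condition, and $q\leq_{F_k}p_k$ for all $k$. Indeed, each node of $F_k(i)$ has an extension in every later $F_{k'}(i)$, so $F_k(i)\subset q(i)$. If $i$ is in one of the supports, the least length of a node in $F_k(i)$ tends to infinity. Hence each node of $q(i)$ lies below some $t\in F_k(i)$, for arbitrarily large $k$ with $i_k=i$, and then $\|\suc_{q(i)}(s_t)\|\geq k+1$.

If $q\in H$, then for each $k$ exactly one cell $\sigma_k$ of $F_k$ satisfies $q[\sigma_k]\in H$. We call it the generic cell. Notice that $\sigma_k(i)$ is the only node of $F_k(i)$ that is an initial segment of $g_i$.

\begin{lem}\label{basic}
The forcing $\PP$ preserves cardinals. Each real of $V[H]$ belongs to $V[H_U]$ for some set $U\subset I$ that is countable in $V$. For every $J\subset I$ in $V$, the number of reals in $V[H_J]$ is at most $(|J|+\aleph_0)^{\aleph_0}$, as computed in $V$.
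\end{lem}

\begin{proof}
Let $\dot f$ be a name for a function from $\omega$ to the ordinals. By $(\star\star)$, below any condition there is a fusion sequence such that $p_{k+1}[\sigma]$ forces a value $v_k(\sigma)$ for $\dot f(k)$, for each cell $\sigma$ of $F_{k+1}$. Its limit forces $\dot f(k)=v_k(\sigma_{k+1})$ for all $k$. In particular it forces the range of $\dot f$ into a countable set of $V$, so $\aleph_1$ is preserved. By CH, each factor has size at most $\aleph_1$, and the $\Delta$-system lemma gives the $\aleph_2$-chain condition. So all cardinals are preserved.

When $\dot f$ takes values in $\omega$, the formula above computes it from the sequence $(F_k,v_k)_{k<\omega}\in V$ and the branches $g_{i_k}$. This proves the second statement. There are at most $(|I|+\aleph_0)^{\aleph_0}$ such sequences in $V$, and the same count for $\PP_J$ proves the third.
\end{proof}

\begin{prop}\label{lower}
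Let $\kappa$ be uncountable. If $\A_i$ reduces to $\G$ for $\kappa$ many indices $i$, then $\cov(\G)\geq\kappa$ in $V[H]$.
\end{prop}

\begin{proof}
Call a subtree of $\bigcup_l X_l$ free if all its levels are free. Every free subset of $X$ consists of branches of a free tree. For an index $i$ as in the statement, let $m$, $l_n$, $e_n$ witness the reduction, and define, on finite and infinite sequences,
$$\Phi_i(a_0,a_1,\ldots)=e_0(a_0)^\frown e_1(a_1)^\frown\cdots.$$

We claim that $\Phi_i(g_i)$ is not a branch of any free tree in $V[H_{I\setminus\{i\}}]$. Let $\dot T$ be a $\PP_{I\setminus\{i\}}$-name for such a tree, and $p\in\PP$. Take $s\in p(i)$, of length $n$, whose set of successors has norm at least $m$. For three of these successors $a$, the words $\Phi_i(s^\frown a)$ form a defect. Extend $p$ outside $i$ to decide $\dot T\cap X_{l_{n+1}}$. One of the three words is left out, and we shrink $p(i)$ to the nodes comparable with the corresponding $s^\frown a$. The claim follows by density.

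Given fewer than $\kappa$ free trees in $V[H]$, Lemma~\ref{basic} puts each of them in some $V[H_U]$ with $U$ countable. One of our indices $i$ lies outside all these sets $U$, and then $\Phi_i(g_i)$ is a branch of none of the trees.
\end{proof}

The upper bound needs a more careful fusion. The aim is that any triple that splits in the tree of possible values of a name can be traced back to the successors of a single node in a single coordinate.

\begin{lem}\label{fusion}
Let $J\subset I$ be such that $\A_i$ is harmless for $\G$ whenever $i\notin J$, and suppose that $p$ forces $\dot x\in X$. There are a fusion sequence $(p_k,F_k)$ with $p_0=p$, numbers $0=n_0<n_1<\cdots$, and words $w_k(\sigma)\in X_{n_k}$ for the cells $\sigma$ of $F_k$, such that
\begin{enumerate}
\item $p_k[\sigma]$ forces $\dot x|_{n_k}=w_k(\sigma)$,
\item for every $k$ and every $\rho$, the set $\{w_k(\sigma):\sigma|_J=\rho\}$ is free.
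\end{enumerate}
\end{lem}

\begin{proof}
Say that a condition $r$ \emph{separates} two cells $\sigma,\tau$ of a frame of $r$ if $r[\sigma]$ and $r[\tau]$ force $\dot x$ to extend two incomparable words. A cell $\sigma'$ of a splitting of $F$ is \emph{above} a cell $\sigma$ of $F$ if $\sigma(j)\leq\sigma'(j)$ for all $j$. We construct the sequence so that (1) holds together with:
\begin{itemize}
\item[(a)] if some $r\leq_{F_k}p_k$ separates two cells $\sigma,\tau$ of $F_k$, then $w_k(\sigma)\neq w_k(\tau)$;
\item[(b)] if $i_k\notin J$, then $\{w_{k+1}(\sigma'):\sigma'\text{ is above }\sigma\}$ is free for each cell $\sigma$ of $F_k$.
\end{itemize}

At stage $0$ there is one cell and nothing to do. Suppose that stage $k$ is complete, let $i=i_k$, and let $N$ be the number of cells of $F_k$. If $i\in J$, put $M=k+1$. If $i\notin J$, let $M\geq 1$ be the bound given by harmlessness for $N$ maps and $m=k+1$. Take an $(i,M)$-splitting $F^\ast$ of $F_k$ inside $p_k$, with nodes $s_t$ and sets $B_t^\ast$.

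Starting from $p_k[F^\ast]$, go through all pairs of cells of $F^\ast$. If some $\leq_{F^\ast}$-extension of the current condition separates the pair, pass to such an extension. At the end, choose $n_{k+1}>n_k$ larger than the lengths of the words that witness these separations. By $(\star\star)$ there is a further $\leq_{F^\ast}$-extension $p^\ast$ such that each $p^\ast[\sigma']$ forces a value $w(\sigma')$ for $\dot x|_{n_{k+1}}$. If some $r\leq_{F^\ast}p^\ast$ separates two cells, then they were separated when their turn came, and so their values of $w$ differ.

For a cell $\sigma$ of $F_k$ with $\sigma(i)=t$, the cells of $F^\ast$ above $\sigma$ are indexed by $B^\ast_t$, so $w$ gives a map $e_\sigma:B_t^\ast\To X_{n_{k+1}}$. If $i\notin J$, choose $B_t\subset B_t^\ast$ of norm at least $k+1$ such that $e_\sigma(B_t)$ is free for all these $\sigma$. If $i\in J$, put $B_t=B^\ast_t$. Let $F_{k+1}$ be the splitting given by the $s_t$ and $B_t$, let $p_{k+1}=p^\ast[F_{k+1}]$, and let $w_{k+1}$ be the restriction of $w$. Conditions (1) and (b) are clear. If $r\leq_{F_{k+1}}p_{k+1}$ separates two cells, then adding the discarded part of $p^\ast(i)$ back to $r(i)$ gives a $\leq_{F^\ast}$-extension of $p^\ast$ that also separates them. So (a) holds as well, and the construction is finished.

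Claim: Let $\sigma,\tau$ be cells of $F_k$ with $w_k(\sigma)=w_k(\tau)$, and let $\tau'$ be a cell of $F_{k+1}$ above $\tau$. There is a cell $\sigma'$ above $\sigma$ such that $w_{k+1}(\sigma')=w_{k+1}(\tau')$, and $\sigma'(j)=\tau'(j)$ whenever $\sigma(j)=\tau(j)$.

Proof of the claim: If $\sigma(j)=\tau(j)$, put $\sigma'(j)=\tau'(j)$. Otherwise let $\sigma'(j)$ be any node of $F_{k+1}(j)$ that extends $\sigma(j)$. Define
$$F^\circ(j)=\big(F_k(j)\setminus\{\sigma(j),\tau(j)\}\big)\cup\{\sigma'(j),\tau'(j)\}$$
and $r=p_{k+1}[F^\circ]$. Each node of $F_k(j)$ has exactly one extension in $F^\circ(j)$. Hence $r\leq_{F_k}p_k$, $r[\sigma]=p_{k+1}[\sigma']$ and $r[\tau]=p_{k+1}[\tau']$. By (a), $r$ does not separate $\sigma$ and $\tau$, and the claim follows.

We now prove (2) by induction on $k$, the case $k=0$ being trivial. Suppose that $\tau'_0,\tau'_1,\tau'_2$ are cells of $F_{k+1}$ that agree on $J$, and that their words form a defect that splits at level $n$. Let $\tau_0,\tau_1,\tau_2$ be the cells of $F_k$ below them. These also agree on $J$, and $w_k(\tau_\nu)=w_{k+1}(\tau'_\nu)|_{n_k}$ by (1). The inductive hypothesis excludes $n<n_k$. So the three words $w_k(\tau_\nu)$ are equal. By the claim, we can replace $\tau'_1$ and $\tau'_2$ by cells above $\tau_0$, without changing their words or their restrictions to $J$. We then have three different cells above $\tau_0$ that agree on $J$. Cells above $\tau_0$ can differ only at $i_k$, so $i_k\notin J$. This contradicts (b).
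\end{proof}

\begin{prop}\label{upper}
If $J\in V$ and $\A_i$ is harmless for $\G$ whenever $i\notin J$, then in $V[H]$ we have $\cov(\G)\leq\big((|J|+\aleph_0)^{\aleph_0}\big)^V$.
\end{prop}

\begin{proof}
Work in $V[H]$, and let $x\in X$. By density, $H$ contains the limit of a fusion sequence given by Lemma~\ref{fusion} for a name of $x$. Let $\sigma_k$ be the generic cells, and put
$$W_k=\{w_k(\sigma):\sigma|_J=\sigma_k|_J\}.$$
The set $\{y\in X: y|_{n_k}\in W_k\text{ for all }k\}$ is free and contains $x$. It is determined by the sequence $(n_k,W_k)_{k<\omega}$, which is coded by a real of $V[H_J]$. Lemma~\ref{basic} bounds the number of these reals.
\end{proof}

\section{The main result}\label{secmain}

We use the systems of graphs $\G_r$ and the templates $\mathbf{B}_r$ of the following table. The system $\G_2$ is the one of Proposition~\ref{grid}, and the complete graphs in $\G_\omega$ have the same vertex sets as the graphs in $\G(\C_\omega)$. The column $d$ gives the dimension provided by Theorem~\ref{realization}.

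$$
\begin{array}{|c|c|c|c|c|}
\hline
r & \G_r & d & \mathbf{B}_r & \lambda_r\\
\hline
1 & \text{stars with two leaves} & 3 & & \aleph_1\\
\hline
2 & \text{stars of growing size} & 3 & \text{grid} & \aleph_2\\
\hline
3\leq r<\omega & \G(\C_r) & 4 & \A(\C_r) & \aleph_r\\
\hline
\omega & \text{complete graphs} & 3 & \A(\C_\omega) & \aleph_{\omega+1}\\
\hline
\omega+1 & & & \text{Sacks} & \aleph_{\omega+2}\\
\hline
\end{array}
$$
\medskip

\begin{lem}\label{table}
The template $\mathbf{B}_r$ reduces to $\G_r$ for $2\leq r\leq\omega$. The template $\mathbf{B}_s$ is harmless for $\G_r$ whenever $1\leq r<s\leq\omega+1$.
\end{lem}

\begin{proof}
The reductions are given by Proposition~\ref{grid} for $r=2$, and by the identity maps for $3\leq r\leq\omega$. Harmlessness follows from Proposition~\ref{grid} for $s=2$, and it is trivial for $s=\omega+1$. For $3\leq s\leq\omega$, apply Proposition~\ref{omitting}. As the graph $D\in\C_s$, take a cycle of length four if $r\leq 2$, and $K_r$ if $3\leq r<s$.
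\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I$ be the disjoint union of sets $I_s$ of cardinality $\lambda_s$, for $2\leq s\leq\omega+1$, and put $\A_i=\mathbf{B}_s$ for $i\in I_s$. We force with the product $\PP$ of Section~\ref{secforcing}. By GCH, $\lambda_r^{\aleph_0}=\lambda_r$ in $V$ for all $r$. By Lemma~\ref{basic}, cardinals are preserved and $\mathfrak{c}\leq\aleph_{\omega+2}$ in the extension. The generic branches $g_i$ for $i\in I_{\omega+1}$ are pairwise different, so equality holds.

Fix $1\leq r\leq\omega$. By Lemma~\ref{table}, Proposition~\ref{upper} applies to $\G_r$ with $J=\bigcup_{2\leq s\leq r}I_s$, and it gives $\cov(\G_r)\leq\lambda_r$. For $r\geq 2$, the reverse inequality comes from Proposition~\ref{lower}. For $r=1$ it comes from the Baire category theorem, since free sets are nowhere dense. Hence $\cov(\G_r)=\lambda_r$, and Theorem~\ref{realization}, applied in the extension, gives a compact set $S_r\subset\R^d$ with $\gamma(S_r)=\lambda_r$.

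The sets $S_1$, $S_2$, $S_\omega$ lie in $\R^3$, and a circle has convexity number $\mathfrak{c}$. This proves (1). These four sets can be viewed inside $\R^4$, so for (2) only the value $\aleph_\omega$ is missing. Place similar copies of the sets $S_r$, for $1\leq r<\omega$, in pairwise disjoint closed balls that converge to a point outside all of them, and add that point. We get a compact set in which every convex subset with more than one point lies in a single copy. Its convexity number is $\sup_{r<\omega}\aleph_r=\aleph_\omega$.
\end{proof}

Since $\R^4$ is a linear subspace of $\R^n$ for $n\geq 4$, this one model has more than $n$ uncountable convexity numbers of compact subsets of $\R^n$ for every $n\geq 3$.

\section{Dimension six}\label{secsix}

The only irreducible graphs are the complete ones, so the admissible classes of graphs form a chain. For $3$-graphs there is more room. For $s\geq 5$, let $D_s$ be the $3$-graph on $\mathbb{Z}_s\cup\{\infty\}$ whose edges are all the triples that contain $\infty$, together with the triples $\{a,a+1,a+2\}$ for $a\in\mathbb{Z}_s$.

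\begin{lem}\label{antichain}
Each $D_s$ is irreducible, and $D_t$ does not contain $D_s$ if $s\neq t$.
\end{lem}

\begin{proof}
The edges through $\infty$ cover all pairs. Let $f:D_s\To D_t$ be an injection that sends edges to edges. The link of a vertex is the graph of the pairs that form an edge with it. The link of $\infty$ in $D_s$ contains $K_4$. The link of a vertex of $\mathbb{Z}_t$ consists of a star centered at $\infty$ and a path that avoids $\infty$, so it does not contain $K_4$. Therefore $f(\infty)=\infty$. In both $3$-graphs, each vertex other than $\infty$ lies in exactly three edges that avoid $\infty$. So if $a\in f(\mathbb{Z}_s)$, the three such edges through $a$ are images of edges, and $a+1\in f(\mathbb{Z}_s)$. Thus $f$ is onto and $s=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Take sets $a_\xi\subset\{5,6,\ldots\}$, for $\xi<\omega_1$, none of which is included in another. Let $\mathcal{D}_\xi$ be the admissible class of ordered $3$-graphs that contain no $D_s$ with $s\notin a_\xi$. If $\eta\neq\xi$, pick $s\in a_\eta\setminus a_\xi$. By Lemma~\ref{antichain}, $D_s$ with any order belongs to $\mathcal{D}_\eta$, while no member of $\mathcal{D}_\xi$ contains it. By Proposition~\ref{omitting}, $\A(\mathcal{D}_\eta)$ is harmless for $\G(\mathcal{D}_\xi)$.

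Force with the product in which each template $\A(\mathcal{D}_\xi)$ appears $\kappa_\xi$ times. Cardinals are preserved by Lemma~\ref{basic}. Since $\kappa_\xi^{\aleph_0}=\kappa_\xi$ in $V$, Propositions~\ref{lower} and~\ref{upper} give $\cov(\G(\mathcal{D}_\xi))=\kappa_\xi$ for all $\xi$. We conclude by Theorem~\ref{realization}(3).
\end{proof}

\section{Problems}\label{secprob}

The closed subsets of the plane have at most two uncountable convexity numbers, and those of $\R^4$ can have infinitely many. In $\R^3$ we have only found four. Is there a finite bound in this dimension? If so, is it explained by a finite list of critical sets, like the lists of \cite{AT}? Our construction for arbitrary graphs needs polytopes in which every two vertices span an edge, and in $\R^3$ these have at most four vertices. We also do not know whether Theorem~\ref{six} holds in $\R^4$ or $\R^5$. Finally, there are only $\mathfrak{c}$ closed subsets of $\R^n$. Is it consistent, for some $n$, that they have $\mathfrak{c}$ different convexity numbers?

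\end{document}
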